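# The Number of Sides of the Two-Dimensional Multiple Tiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1918, Reinhardt showed that a convex polygon which tiles the plane by congruent copies has at most six sides. Octagons and decagons occur in five-fold tilings. This paper determines how fast the number of sides can grow with the multiplicity, without assuming that the tiles are translates of one another, or even congruent. In a $k$-fold tiling by convex polygons of diameter at most $d$ and area at least $a$, the average number of sides is at most $107(kd^2/a)^{1/3}$. In a transitive $k$-fold tiling, the tile has at most $720k^{1/3}$ sides, whatever its shape. In both statements the order $k^{1/3}$ is best possible.

## 1. Introduction

The search for the convex polygons which tile the plane rests on a theorem of Reinhardt [13]: *such a polygon has at most six sides.* It reduces the problem to hexagons, which he classified, and pentagons, whose classification was completed by the computer proof announced by Rao [12] in 2017. Congruence is not essential for this theorem. By Euler's formula, *in a normal tiling by convex polygons the average number of sides is at most six* (see [2]).

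Let $\mathcal F$ be a family of convex polygons in $\mathbb E^2$, repetitions being allowed. It is a *$k$-fold tiling* if each point lies in at least $k$ of its members and in the interiors of at most $k$ of them. Following Zong [20], we denote by $\tau^\bullet(P)$, $\tau(P)$ and $\tau^*(P)$ the least multiplicities of a tiling by congruent copies, by translates, and by lattice translates of a polygon $P$. Thus
$$\tau^\bullet(P)\le \tau(P)\le \tau^*(P).$$

Reinhardt's bound fails for multiple tilings. By Bolle's criterion [4], every centrally symmetric lattice polygon has finite $\tau^*$; see [6] for higher dimensions. Yang and Zong [16, 17] proved that the first translative tiles with more than six sides appear at multiplicity five. The five-fold lattice tiles were determined by Zong [19], the five-fold translative tiles by Yang and Zong [18], and their three-dimensional analogues by Han, Sriamorn, Yang and Zong [7]. The planar classifications begin by bounding the number of sides, through the inequality [17]
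$$\tau(P_{2m})\ge\begin{cases}m-1,&\text{if $m$ is even,}\\ m-2,&\text{if $m$ is odd,}\end{cases}\tag{1}$$
for centrally symmetric $2m$-gons $P_{2m}$.

Translative tilings are rigid. Unless the tile is a parallelogram, the translation vectors form a finite union of translated lattices (Kolountzakis [9]), and every multiple translative tile in the plane is a multiple lattice tile (Liu [11], Yang [15]). These tools are not available once the tiles may be rotated or may have different shapes. This paper studies Reinhardt's question in that general setting.

A $k$-fold tiling $\mathcal F$ is *normal* if there are positive numbers $d$ and $a$ such that every tile has diameter at most $d$ and area at least $a$. We then write
$$\rho=d^2/a.$$
For a single polygon $P$ we put $\rho(P)=\operatorname{diam}(P)^2/\operatorname{vol}(P)$. Let $\mathcal F_R$ be the subfamily of tiles which meet the closed disc of radius $R$ about the origin, and let $m(T)$ be the number of sides of $T$. The *average number of sides* of $\mathcal F$ is
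$$\overline m(\mathcal F)=\limsup_{R\to\infty}\frac1{|\mathcal F_R|}\sum_{T\in\mathcal F_R}m(T).$$
A tiling is *transitive* if its symmetry group acts transitively on its tiles. We prove the following results.

**Theorem 1.** *Every normal $k$-fold tiling $\mathcal F$ of $\mathbb E^2$ by convex polygons satisfies*
$$\overline m(\mathcal F)\le\min\left\{4k+2,\ 107(\rho k)^{1/3}\right\}.$$
*In particular, every convex $m$-gon $P$ satisfies*
$$\tau^\bullet(P)\ge\max\left\{\frac{m-2}4,\ \frac1{\rho(P)}\left(\frac m{107}\right)^3\right\}.$$

**Theorem 2.** *Let $\mathcal F$ be a $k$-fold tiling of $\mathbb E^2$ in which every tile is a translate of one of $q$ convex polygons. Then, whatever these polygons are,*
$$\overline m(\mathcal F)\le 32q+64(q^2k)^{1/3}.$$
*In particular, a convex polygon which forms a transitive $k$-fold tiling has at most $720k^{1/3}$ sides.*

**Theorem 3.** *For every $m\ge5$ there is a convex $m$-gon $P$ with $\rho(P)\le8$ which forms a transitive tiling of multiplicity at most $512m^3$.*

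Consequently, for each fixed $\rho_0\ge8$, the minimum of $\tau^\bullet(P)$ over all convex $m$-gons with $\rho(P)\le\rho_0$ has the exact order $m^3$. The same order holds for transitive tilings without any restriction on the shape. The case $q=1$ of Theorem 2 gives $\tau(P_{2m})\ge(m/48)^3$, which improves (1) for large $m$. For $k=1$, Theorem 1 is the classical bound six. Theorem 1 and the first inequality of Theorem 2 require the tilings to be neither periodic nor edge-to-edge.

**Remark 1.** The constants are not optimized. More importantly, we do not know whether the factor $\rho$ can be removed from Theorem 1, even for congruent tiles. For arbitrarily thin tiles in arbitrarily many orientations, the only uniform bound proved here is $4k+2$.

**Remark 2.** The exponent $1/3$ is familiar from the work of Jarník [8] and Andrews [3] on lattice polygons, and Theorem 3 uses Jarník's construction. In Theorems 1 and 2 there is no lattice. Their proofs adapt Dey's method for halving lines [5], in which crossings of convex chains are charged to common tangents and then compared with the crossing lemma; see also Székely [14]. The method applies here because of Lemma 2, a form of the adjacent wheels of Yang and Zong [17] which holds for arbitrary convex tiles.

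## 2. Basic Results

Throughout, $\mathcal F$ is a normal $k$-fold tiling with parameters $d$ and $a$. Repeated members of $\mathcal F$ count as different tiles, and their sides count as different sides. The isodiametric inequality gives $\rho\ge4/\pi>1$. Comparing areas, a measurable set $Y$ contains at most
$$k\cdot\operatorname{vol}(Y)/a\tag{2}$$
tiles. In particular, $\mathcal F$ is locally finite.

Two segments *cross* if they are not parallel and have a common point which is relatively interior to both.

**Lemma 1 (Ajtai, Chvátal, Newborn and Szemerédi [1]; Leighton [10]).** *Let a simple graph with $n$ vertices and $e$ edges be drawn in the plane with straight edges, no edge containing a vertex in its relative interior. Let $x$ be the number of crossing pairs of edges. If $e\ge4n>0$, then $x\ge e^3/(64n^2)$. Hence, in all cases,*
$$e\le4n+4(n^2x)^{1/3}.$$

By a *direction* we mean the direction of an unoriented line, that is, an element of $\mathbb R/\pi\mathbb Z$. If $\mathbf v$ is a vertex of a tile $T$, let $I(T,\mathbf v)$ be the set of directions of the lines which meet $T$ in $\mathbf v$ only. It is an open arc. Its ends are the directions of the two sides of $T$ at $\mathbf v$, and its length is the exterior angle of $T$ at $\mathbf v$.

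Let $V$ be the set of all vertices of tiles. For $\mathbf v\in V$, let $c(\mathbf v)$ be the number of tiles having $\mathbf v$ as a vertex.

**Lemma 2.** *For every $\mathbf v\in V$ there is a positive integer $g(\mathbf v)$ such that all but finitely many directions belong to exactly $g(\mathbf v)$ of the arcs $I(T,\mathbf v)$. Moreover:*

**1.** *The exterior angles at $\mathbf v$ of the tiles with vertex $\mathbf v$ add up to $\pi g(\mathbf v)$.*

**2.** *A line through $\mathbf v$ contains at most $2g(\mathbf v)$ sides having $\mathbf v$ as an end.*

**3.** $c(\mathbf v)\le(2k+1)g(\mathbf v)$.

**Proof.** Suppose that $\mathbf v$ is an interior point of $i$ tiles and a relative interior point of a side of $f$ tiles. Take a unit vector $\mathbf z$ whose direction $\theta$ is not that of a side through $\mathbf v$. For small $\epsilon>0$, each of the two points $\mathbf v\pm\epsilon\mathbf z$ lies in exactly $k$ tiles, and all these tiles contain $\mathbf v$.

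A tile with $\mathbf v$ in its interior contains both points. A tile with $\mathbf v$ in the relative interior of a side contains exactly one. A tile $T$ with vertex $\mathbf v$ contains neither if $\theta\in I(T,\mathbf v)$, and exactly one otherwise. Hence the number of arcs containing $\theta$ equals
$$g(\mathbf v):=2i+f+c(\mathbf v)-2k,\tag{3}$$
which does not depend on $\theta$. It is positive, since there is at least one arc.

Integration over $\theta$ gives the first assertion.

Let $L$ be a line through $\mathbf v$. A tile $T$ with vertex $\mathbf v$ has at most one side on $L$. If it has one, then $I(T,\mathbf v)$ either begins or ends at the direction of $L$. At most $g(\mathbf v)$ arcs begin there and at most $g(\mathbf v)$ arcs end there. This gives the second assertion.

Finally, by (3),
$$c(\mathbf v)\le 2k+g(\mathbf v)\le(2k+1)g(\mathbf v).\qquad\Box$$

For a finite subfamily $\mathcal G$ of $\mathcal F$, let $V(\mathcal G)$ be the set of its vertices, let $x(\mathcal G)$ be the number of unordered crossing pairs of its sides, and put
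$$s(\mathcal G)=\sum_{T\in\mathcal G}m(T),\qquad n(\mathcal G)=\sum_{\mathbf v\in V(\mathcal G)}g(\mathbf v).$$
Here $g$ always refers to the whole tiling $\mathcal F$.

**Lemma 3.** *As $R\to\infty$, we have*
$$n(\mathcal F_R)\le(2+o(1))\,|\mathcal F_R|.$$

**Proof.** A tile with a vertex in $V(\mathcal F_R)$ belongs to $\mathcal F_{R+d}$. The exterior angles of each tile add up to $2\pi$. Therefore the first assertion of Lemma 2 gives
$$n(\mathcal F_R)\le2|\mathcal F_{R+d}|.$$
The tiles of $\mathcal F_{R+d}\setminus\mathcal F_R$ lie in the annulus with radii $R$ and $R+2d$, so by (2) there are $O(R)$ of them. On the other hand, $\mathcal F_R$ covers a disc of radius $R$ by tiles of area at most $\pi d^2$, so $|\mathcal F_R|\ge R^2/d^2$. Thus $|\mathcal F_{R+d}|/|\mathcal F_R|\to1$. $\Box$

## 3. Technical Lemmas

By Lemma 3, the total weight of the vertices is asymptotically at most two per tile, however many sides the tiles have. We first show that many sides then force many crossings. Lemma 1 cannot be applied to the sides directly, since they may coincide, overlap, or pass through other vertices. We therefore distribute them among several graphs, according to the weights.

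**Lemma 4.** *For every finite subfamily $\mathcal G$ of $\mathcal F$,*
$$s(\mathcal G)\le16\,n(\mathcal G)+16\left(n(\mathcal G)^2x(\mathcal G)\right)^{1/3}.$$

**Proof.** For each side of a tile of $\mathcal G$, choose an end at which $g$ is not larger than at the other end. Assign the side to the ray which starts at this end and contains the side. Let $b(H)$ be the number of sides assigned to a ray $H$. Then
$$\sum_Hb(H)=s(\mathcal G).\tag{4}$$
If $H$ starts at $\mathbf v$, the second assertion of Lemma 2 gives
$$b(H)\le2g(\mathbf v).\tag{5}$$

For each positive integer $t$ we define a graph $\Gamma_t$ on the vertex set
$$V_t=\{\mathbf v\in V(\mathcal G):\ g(\mathbf v)\ge t\}.$$
Let $H$ be a ray with $b(H)\ge2t-1$, and let $\mathbf v$ be its starting point. By (5) we have $\mathbf v\in V_t$. By the choice of ends, the other ends of all sides assigned to $H$ belong to $V_t$ as well. Join $\mathbf v$ to the nearest point of $V_t$ on $H\setminus\{\mathbf v\}$. The resulting segment is contained in every side assigned to $H$.

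The edges of $\Gamma_t$ are the distinct segments so obtained. Then $\Gamma_t$ is simple, and no edge has a point of $V_t$ in its relative interior. Let $n_t$, $e_t$ and $x_t$ be its numbers of vertices, edges and crossing pairs of edges. Clearly
$$\sum_tn_t=n(\mathcal G).\tag{6}$$

A ray $H$ is used for $\lceil b(H)/2\rceil$ values of $t$. An edge of $\Gamma_t$ comes from at most two rays, one for each of its ends. Hence, by (4),
$$\sum_te_t\ge\frac12\sum_H\left\lceil\frac{b(H)}2\right\rceil\ge\frac{s(\mathcal G)}4.\tag{7}$$

Suppose that two rays $H$ and $H'$ produce crossing edges in some $\Gamma_t$. Then every side assigned to $H$ crosses every side assigned to $H'$, which accounts for $b(H)b(H')$ crossing pairs of sides. Different pairs of rays account for different pairs of sides. The rays $H$ and $H'$ are used together for at most $\min\{b(H),b(H')\}\le b(H)b(H')$ values of $t$. Therefore
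$$\sum_tx_t\le x(\mathcal G).\tag{8}$$

By Lemma 1 and Hölder's inequality,
$$\sum_te_t\le4\sum_tn_t+4\sum_tn_t^{2/3}x_t^{1/3}\le4\sum_tn_t+4\Big(\sum_tn_t\Big)^{2/3}\Big(\sum_tx_t\Big)^{1/3}.$$
Substituting (6), (7) and (8) completes the proof. $\Box$

Next we bound the number of crossings from above. The boundaries of two tiles may cross many times, so it is not enough to count overlapping pairs of tiles. Let
$$h_T(\mathbf w)=\max\{\langle\mathbf y,\mathbf w\rangle:\ \mathbf y\in T\}$$
be the support function of $T$. The words *before* and *first* refer to the counterclockwise order on the unit circle.

**Lemma 5.** *Suppose that two sides cross at $\mathbf p$. Then their tiles can be named $T$ and $T'$, and a unit vector $\mathbf w$ can be chosen, so that:*

**1.** *$h_T(\mathbf w)=h_{T'}(\mathbf w)$, and $h_T<h_{T'}$ at all unit vectors just before $\mathbf w$.*

**2.** *$\mathbf p$ is the only point of $T\cap T'$ at which $\langle\,\cdot\,,\mathbf w\rangle$ attains its maximum.*

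*In particular, the two tiles and $\mathbf w$ determine the crossing pair of sides.*

**Proof.** Two sides of one convex polygon do not cross, so the sides belong to different tiles. Their outer unit normals are linearly independent. Name the tiles $T$ and $T'$, with corresponding normals $\mathbf n$ and $\mathbf n'$, so that the counterclockwise arc from $\mathbf n$ to $\mathbf n'$ is shorter than $\pi$.

Each of the two sides has points strictly on both sides of the line containing the other. Hence
$$h_T(\mathbf n)=\langle\mathbf p,\mathbf n\rangle<h_{T'}(\mathbf n),\qquad h_{T'}(\mathbf n')=\langle\mathbf p,\mathbf n'\rangle<h_T(\mathbf n').$$
Let $\mathbf w$ be the first point of the arc at which $h_T=h_{T'}$. It is an interior point of the arc and satisfies the first assertion.

We have $\mathbf w=\alpha\mathbf n+\beta\mathbf n'$ with $\alpha,\beta>0$. Every $\mathbf y\in T\cap T'$ satisfies
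$$\langle\mathbf y-\mathbf p,\mathbf n\rangle\le0,\qquad\langle\mathbf y-\mathbf p,\mathbf n'\rangle\le0.$$
Thus $\langle\mathbf y-\mathbf p,\mathbf w\rangle\le0$, with equality only for $\mathbf y=\mathbf p$. This is the second assertion. Finally, $\mathbf p$ lies on only one side of each of the two tiles. $\Box$

**Lemma 6.** *For every finite subfamily $\mathcal G$ of $\mathcal F$,*
$$x(\mathcal G)\le4\pi\rho k\cdot n(\mathcal G).$$

**Proof.** For each crossing pair of sides take $T$, $T'$ and $\mathbf w$ as in Lemma 5. There is a vertex $\mathbf u$ of $T$ which is the unique maximum point of $\langle\,\cdot\,,\mathbf w'\rangle$ on $T$ for all unit vectors $\mathbf w'$ just before $\mathbf w$. We charge the crossing to the pair $(\mathbf u,T')$.

First, this pair determines $\mathbf w$. Indeed, consider
$$C=\{\mathbf z:\ \langle\mathbf u,\mathbf z\rangle\ge h_{T'}(\mathbf z)\}=\{\mathbf z:\ \langle\mathbf u-\mathbf y,\mathbf z\rangle\ge0\ \text{ for all }\mathbf y\in T'\}.$$
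It is a closed convex cone, and it contains no line because $T'$ has interior points. By the first assertion of Lemma 5, it contains $\mathbf w$ but no unit vector just before $\mathbf w$. So the unit vectors of $C$ form a closed arc shorter than $\pi$, possibly a single point, and $\mathbf w$ is its first point.

Second, $I(T,\mathbf u)$ contains the directions perpendicular to all unit vectors just before $\mathbf w$. By Lemma 2, once $\mathbf u$ and $\mathbf w$ are known, there are at most $g(\mathbf u)$ choices for $T$. By Lemma 5, at most $g(\mathbf u)$ crossings are therefore charged to $(\mathbf u,T')$.

Finally, $T'$ meets a tile containing $\mathbf u$, and so it lies in the disc of radius $2d$ about $\mathbf u$. By (2), for a given $\mathbf u$ there are at most $4\pi d^2k/a=4\pi\rho k$ choices for $T'$. Summing over $\mathbf u\in V(\mathcal G)$ gives the inequality. $\Box$

**Lemma 7.** *If a finite subfamily $\mathcal G$ of $\mathcal F$ consists of translates of one convex polygon $P$, then*
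$$x(\mathcal G)\le16k\,|\mathcal G|.$$

**Proof.** The sides of two coincident tiles do not cross. If $T'=T+\mathbf z$ with $\mathbf z\ne\mathbf o$, then $h_T(\mathbf w)=h_{T'}(\mathbf w)$ holds only for the two unit vectors perpendicular to $\mathbf z$. By Lemma 5, two tiles of $\mathcal G$ thus give at most two crossing pairs of sides.

Place the centroid of $P$ at the origin, so that $-P\subseteq2P$ by Minkowski's classical inclusion. A translate of $P$ which meets $P+\mathbf y$ lies in
$$\mathbf y+P+(-P)+P\subseteq\mathbf y+4P.$$
By comparing areas, each tile of $\mathcal G$ meets at most $16k$ tiles of $\mathcal G$. Hence there are at most $8k|\mathcal G|$ intersecting pairs of tiles, and at most $16k|\mathcal G|$ crossing pairs of sides. $\Box$

## 4. Proofs of the Theorems

**Proof of Theorem 1.** A polygon has as many vertices as sides. By the third assertion of Lemma 2,
$$s(\mathcal F_R)\le\sum_{\mathbf v\in V(\mathcal F_R)}c(\mathbf v)\le(2k+1)\,n(\mathcal F_R).$$
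Lemma 3 now gives $\overline m(\mathcal F)\le4k+2$.

By Lemmas 4 and 6,
$$s(\mathcal F_R)\le16\left(1+(4\pi\rho k)^{1/3}\right)n(\mathcal F_R).$$
Since $\rho k\ge1$ and $32(4\pi)^{1/3}<75$, Lemma 3 gives
$$\overline m(\mathcal F)\le32+32(4\pi\rho k)^{1/3}\le107(\rho k)^{1/3}.$$

A multiple tiling by congruent copies of an $m$-gon $P$ is normal with $\rho=\rho(P)$, and its average number of sides is $m$. This yields the bound for $\tau^\bullet(P)$. $\Box$

**Proof of Theorem 2.** The tiling is normal, since it has finitely many shapes. Split $\mathcal F_R$ into subfamilies $\mathcal G_1,\ldots,\mathcal G_q$, each consisting of translates of one polygon. Write $N=|\mathcal F_R|$ and $n=n(\mathcal F_R)$, so that $n(\mathcal G_j)\le n$ for every $j$. By Lemmas 4 and 7 and the concavity of the cube root,
$$s(\mathcal F_R)\le\sum_{j=1}^q\left(16n+16\left(16kn^2|\mathcal G_j|\right)^{1/3}\right)\le16qn+16\left(16q^2kn^2N\right)^{1/3}.$$
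By Lemma 3 we have $n\le(2+o(1))N$, and therefore
$$\overline m(\mathcal F)\le32q+64(q^2k)^{1/3}.\tag{9}$$

Now let $\mathcal F$ be transitive, and fix a tile $T$. Only finitely many tiles meet a given disc, and only finitely many isometries map $T$ onto a given tile. Hence the symmetry group of $\mathcal F$ is discrete. The images of $T$ cover the plane, so this group is a plane crystallographic group. Its translation subgroup has index at most $12$, and so the tiles fall into at most $12$ translation classes. By (9),
$$m(T)\le384+64(144k)^{1/3}\le720k^{1/3}.\qquad\Box$$

**Proof of Theorem 3.** Put $r=\lceil\sqrt{2m}\,\rceil$, so that $2m\le r^2\le4m$. The sum of $p^{-2}$ over all primes $p$ is less than $1/2$. Hence at least $r^2/2\ge m$ of the vectors in $\{1,\ldots,r\}^2$ have coprime coordinates, and these vectors have distinct positive slopes.

Choose $m-4$ of them and lay them end to end, starting at the origin, in order of increasing slope. They form a strictly convex chain ending at a lattice point $(\alpha,\beta)$ with $0<\alpha,\beta\le r^3$. Close the chain by the four segments joining successively
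$$(\alpha,\beta),\quad(\alpha,\beta+r^3),\quad(-r^3,\beta+r^3),\quad(-r^3,0),\quad(0,0).$$
The result is a convex lattice $m$-gon $P$. It contains the square $[-r^3,0]\times[0,r^3]$ and lies in a square of side $2r^3$. Thus
$$r^6\le\operatorname{vol}(P)\le4r^6,\qquad\rho(P)\le8.$$

Let $\mathcal F$ consist of the polygons $P+\mathbf z$ and $-P+\mathbf z$ with $\mathbf z\in\mathbb Z^2$. The group of isometries $\mathbf y\mapsto\pm\mathbf y+\mathbf z$ acts transitively on $\mathcal F$. If $[\mathbf u,\mathbf v]$ is a side of $T\in\mathcal F$, then $\mathbf u+\mathbf v-T$ belongs to $\mathcal F$, has the same side, and lies on the other side of it. This pairs off all the sides.

Consequently, the number of tiles containing a moving point does not change when the point crosses a side in general position. So $\mathcal F$ is a $k$-fold tiling for some $k$. Integrating over a fundamental square of $\mathbb Z^2$, we obtain
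$$k=2\operatorname{vol}(P)\le8r^6\le512m^3.\qquad\Box$$
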